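\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\L{\mathcal{L}}
\def\G{\mathcal{G}}
\def\rk{\operatorname{rk}}

\begin{document}
\title{Complexity asymptotics for billiards in cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the word complexity of the billiard in the $d$--dimensional cube to the number of orbit segments which are pinned down by the faces of codimension two that they meet. We deduce that the complexity is asymptotic to $c_dn^{3d-3}$ with an explicit constant; for $d\ge3$ only its order of magnitude was known. For the ordinary cube $c_3=(\pi^2+6)/(24\pi^4)$.
\end{abstract}
\maketitle

\section{Introduction}

A particle travels at constant speed in the cube $[0,1]^d$, $d\ge2$, and is reflected by its faces. Its motion is not continued if it reaches a face of codimension two. Give the letter $i$ to the two faces $x_i=0$ and $x_i=1$, and record the letters of the successive reflections. Let $\L(n)$ be the set of words of length $n$ so obtained, and let $p(n)=\#\L(n)$. Every rectangular box has the same language.

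How many such words are there? When the direction is fixed and generic the answer is known exactly. It was found by Arnoux, Mauduit, Shiokawa and Tamura \cite{AMST} for $d=3$ and by Baryshnikov \cite{Ba} in all dimensions. When all directions are allowed and $d=2$, one is counting the finite Sturmian words, and $p(n)\sim n^3/\pi^2$. This is due to Lipatov \cite{L} and Mignosi \cite{Mi}, and Berstel and Pocchiola \cite{BP} gave a proof by Euler's formula. For $d\ge3$ the best result we know is that of B\'edaride and Hubert \cite{BH}, who proved that $p(n)/n^{3d-3}$ stays between two positive constants. To our knowledge it has remained open, in each of these dimensions, whether the ratio converges. We show that it does and we determine the limit.

Our starting point is an idea of Cassaigne, Hubert and Troubetzkoy \cite{CHT}. They count the pieces into which the singularities of a polygonal billiard cut a cell of phase space. By Euler's formula only the crossings of singularities matter, and these are the generalized diagonals. Thus the complexity is the sum of the counting function of the diagonals, and for the square the diagonals are coprime lattice points. (See \cite{SW} for a recent application to hyperbolic polygons.) In higher dimension, segments joining two singular faces come in continuous families. We therefore apply Euler's formula to all the singularities at once, until only isolated segments remain.

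To describe these segments, unfold the orbit into a line in $\R^d$. This line reads the letter $i$ when it crosses a {\em wall} $x_i=k$, $k\in\Z$. After reflections, and a small perturbation which does not change the finite word being read, all the coordinates increase strictly along it. We call such a line {\em positive}. A {\em ridge} is a set $\{x_i=k,\ x_j=l\}$ with $i\ne j$ and $k,l\in\Z$; its letters are $i,j$ and its indices are $k,l$.

A {\em frame} is a set $B$ of $2d-2$ ridges which is met by exactly one positive line. Its length $|B|$ is the $\ell^1$ length of the shortest segment of this line which meets all of them. The frame is {\em primitive} if, between two parallel ridges of $B$, the line never meets a third ridge parallel to them. A {\em rigid diagonal} is a primitive frame, taken up to translation by $\Z^d$. Let $N(r)$ be the number of rigid diagonals of length at most $r$. For $d=2$ these are the generalized diagonals leaving one corner of the square.

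\begin{theorem}\label{t1}
For every $d\ge2$ and $\e>0$,
$$p(n)=\sum_{j=0}^{n-1}N(j)+O\big(n^{3d-10/3+\e}\big).$$
\end{theorem}

Here and below the implied constants depend only on $d$ and $\e$.

The limit is a sum over graphs. Let $\G_d$ be the set of multigraphs on the vertices $1,\dots,d$ which are unions of two edge--disjoint spanning trees. For $G\in\G_d$ let $\delta(G)$ be the number of double edges. Number the $2d-2$ edges and let edge $e$ join $i_e$ to $j_e$. Let $D_G(t_1,\dots,t_{2d-2})$ be the determinant of the linear forms
\begin{equation}\label{forms}
(X_{i_e}-X_{j_e})+t_e(Y_{i_e}-Y_{j_e}),\qquad 1\le e\le 2d-2,
\end{equation}
in the variables $X_1,Y_1,\dots,X_{d-1},Y_{d-1}$, where $X_d=Y_d=0$. Put
$$c_d:=\frac1{(3d-5)!}\sum_{G\in\G_d}\Big(\frac3{\pi^2}\Big)^{\delta(G)}
\prod_{i=1}^d(\deg i-2)!\int_{[0,1]^{2d-2}}|D_G(t)|\,dt .$$

\begin{theorem}\label{t2}
For every $d\ge2$ the constant $c_d$ is positive, and for every $\e>0$
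$$p(n)=c_d\,n^{3d-3}+O\big(n^{3d-10/3+\e}\big).$$
If the $2d$ faces are given distinct letters, the same holds with $2^dc_d$ in place of $c_d$. The first values are as follows.

\begin{center}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|l|c|c|}\hline
 & $d$ letters & $2d$ letters\\ \hline
Square & $\dfrac1{\pi^2}$ & $\dfrac4{\pi^2}$\\ \hline
Cube & $\dfrac{\pi^2+6}{24\pi^4}$ & $\dfrac{\pi^2+6}{3\pi^4}$\\[4pt] \hline
\end{tabular}
\end{center}
\end{theorem}

The first row is known \cite{L,Mi,CHT} and serves as a check.

Theorem \ref{t1} rests on two lemmas. One is combinatorial: it is Euler's formula for an arrangement of hyperplanes. The other is arithmetic and has no counterpart in the plane. The line of a frame may meet further ridges by accident, which changes its weight in Euler's formula, and we must show that this seldom happens. Theorem \ref{t2} then reduces to counting lattice points in a dilated region.

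{\bf Remark:} unions of spanning trees, determinants such as $D_G$, and the removal of a vertex of low degree which we use in Section \ref{s3} are all familiar from rigidity theory, see for example \cite{WW}.

We use in an essential way that, for a box, the singularities are hyperplanes in suitable coordinates. Our proof does not cover the other polyhedra which tile space by reflections. It would also be interesting to know the true size of the error term.

\section{A counting lemma}

For a finite family $E$ of vectors let $\rk E$ be the dimension of its span, let $\beta(E)$ be the number of bases of this span contained in $E$, and let
$$w(E):=\sum_{S\subset E,\ \rk S=\rk E}(-1)^{\#S-\rk E}.$$
If $E$ consists of linear forms, a {\em flat} is the common kernel $X$ of a subfamily, possibly empty. We write $E_X$ for the family of all forms of $E$ which vanish on $X$.

\begin{lemma}\label{euler}
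Let $E$ be a finite family of nonzero linear forms on $\R^M$ and let $\Omega$ be an open convex polyhedron. The kernels of the forms cut $\Omega$ into $\sum_X w(E_X)$ cells, where $X$ runs over the flats which meet $\Omega$. The function $w$ has the following properties.
\begin{enumerate}
\item[(a)] $0\le w(E)\le\beta(E)$.
\item[(b)] If $\rk(E\cup E')=\rk E+\rk E'$ then $w(E\cup E')=w(E)w(E')$.
\item[(c)] If $E$ consists of $r$ nonzero, pairwise nonproportional vectors in a plane, then $w(E)=\max(1,r-1)$.
\end{enumerate}
\end{lemma}

{\bf Remark:} this is classical, see Zaslavsky \cite{Z}. We include the short proof.

\begin{proof}
Let $X_S$ be the common kernel of $S\subset E$. The indicator function of the union of the cells is $\sum_S(-1)^{\#S}\mathbf 1_{\Omega\cap X_S}$. The Euler characteristic with compact supports is additive, and equals $(-1)^k$ on a nonempty relatively open convex polyhedron of dimension $k$. Hence the number of cells is the sum of $(-1)^{\#S-\rk S}$ over those $S$ for which $X_S$ meets $\Omega$. Collecting the terms with $X_S=X$ gives the formula.

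We prove (a) by induction on $\#E$, the empty family having $w=\beta=1$. If $E$ contains the zero vector, the terms of $w(E)$ cancel in pairs. Otherwise take $f\in E$. If $f$ is not in the span of the other vectors, deleting it changes neither $w$ nor $\beta$. If it is, let $E/f$ be the family of the other vectors modulo $f$. Then $w(E)=w(E\setminus f)+w(E/f)$, and $\beta$ satisfies the same relation.

Property (b) follows from the definition. Property (c) is clear for $r\le1$, and for $r\ge2$ it is the identity $\sum_{j=2}^r(-1)^j\binom rj=r-1$.
\end{proof}

\section{An arithmetic lemma}\label{s3}

A positive line, run at constant speed, crosses the wall $x_i=k$ at a time
$$T_i(k)=a_i+kb_i,\qquad b_i>0 .$$
We use $z=(a,b)\in Z:=\R^d\times(0,\infty)^d$ as coordinates. Two points of $Z$ give the same line exactly when they differ by a change of time $(a,b)\mapsto(\lambda a+\mu\mathbf1,\lambda b)$, $\lambda>0$. The line meets the ridge $e=\{x_i=k,\ x_j=l\}$ if and only if the linear form $f_e(z):=T_i(k)-T_j(l)$ vanishes. We identify $e$ with $f_e$, whose sign is irrelevant, and so we speak of the rank of a set of ridges. Distinct ridges give nonproportional forms.

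A set of ridges is {\em aligned} if its forms have a common zero in $Z$. If it uses $d'\ge2$ letters, then in the $2d'$ corresponding variables both $(a,b)$ and $(\mathbf1,0)$ are zeros. Therefore
\begin{equation}\label{rank}
\text{an aligned set using $d'$ letters has rank at most $2d'-2$.}
\end{equation}
The zeros in $Z$ of an aligned set of rank $\rho$ form an open subset of a space of dimension $2d-\rho$. Thus the frames are exactly the aligned independent sets of $2d-2$ ridges. By (\ref{rank}) a frame uses every letter and has at most two ridges in any parallel class. It is primitive if and only if $\gcd(k-k',l-l')=1$ for each of its parallel pairs, with indices $(k,l)$ and $(k',l')$.

A {\em circuit} is an aligned set of ridges which is minimally dependent. It has at most $2d-1$ elements. We call it {\em mixed} if it uses at least three letters. The aim of this section is the following bound.

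\begin{lemma}\label{circ}
The number of circuits of $s$ ridges with indices in $[-n,n]$ is $O(n^{2s-2}\log n)$. The number of those which are mixed is $O(n^{2s-7/3+\e})$.
\end{lemma}

We first need an estimate for three arithmetic progressions. The height of a positive reduced fraction $q_1/q_2$ is $\max(q_1,q_2)$, and the height of an irrational number is infinite. On $\Z^3$ we use the maximum norm.

\begin{lemma}\label{triple}
Let $1\le R\le n^{1/3}$, and let $a_\nu\in\R$ and $b_\nu>0$ for $\nu=1,2,3$. Suppose that $b_1/b_2$ has height at least $R$. Then the number of $c,k\in\Z^3$ with $|c|,|k|\le2n$ and
$$c_1c_2c_3\ne0,\qquad c_1+c_2+c_3=0,\qquad \sum_\nu c_\nu(a_\nu+k_\nu b_\nu)=0$$
is $O(n^{3+\e}/R)$, uniformly in $a$ and $b$.
\end{lemma}

\begin{proof}
For a fixed $c$, any two solutions $k$ differ by an element of
$$K_c:=\Big\{\kappa\in\Z^3:\ |\kappa|\le4n,\ \sum_\nu c_\nu b_\nu\kappa_\nu=0\Big\}.$$
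It therefore suffices to bound $\sum_c\#K_c$. There are $O(n^2)$ vectors $c$, so those with $K_c=\{0\}$ contribute $O(n^2)$.

Suppose that $K_c$ spans a line, with primitive generator $\kappa$. Then $\#K_c=O(n/|\kappa|)$, and the vectors $c$ for which $|\kappa|\ge R$ contribute $O(n^3/R)$. If $|\kappa|<R$, the three numbers $b_\nu\kappa_\nu$ are not all equal, since otherwise $b_1/b_2=\kappa_2/\kappa_1$ would have height less than $R$. So $\kappa$ imposes on $c$ a linear equation independent of $\sum c_\nu=0$, which leaves $O(n)$ choices. The contribution is
$$O\Big(\sum_{0<|\kappa|<R}n^2/|\kappa|\Big)=O(n^2R^2)=O(n^3/R).$$

Suppose finally that $K_c$ spans a plane. Then $(c_\nu b_\nu)_\nu$ is proportional to a primitive integer vector $h$, and the integer points of this plane form a lattice of covolume at least $|h|$. Triangulating the convex hull of $K_c$ gives $\#K_c=O(n^2/|h|)$. In this case $b_1/b_2$ is a reduced fraction $q_1/q_2$. By symmetry we may assume that $q_1\ge q_2$, so that $q_1\ge R$. Since $h_1/h_2=q_1c_1/(q_2c_2)$,
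$$\frac1{|h|}\le\frac{\gcd(q_1c_1,q_2c_2)}{q_1|c_1|}\le\frac{\gcd(c_1,q_2)\,\gcd(q_1c_1,c_2)}{q_1|c_1|}.$$
Let $\tau(A)=O(A^\e)$ be the number of divisors of $A$. Bounding $\gcd(A,j)$ by the sum of the common divisors of $A$ and $j$ gives
$$\sum_{j=1}^J\gcd(A,j)\le J\tau(A),\qquad \sum_{j=1}^J\frac{\gcd(A,j)}j\le\tau(A)(1+\log J).$$
We sum first over $c_2$ and then over $c_1$. For $\e<1/2$ this yields
$$\sum_c\frac1{|h|}=O\big(n^{1+2\e}q_1^{-1+2\e}\big)=O\big(n^{1+3\e}/R\big).$$
As $\e$ is arbitrary the lemma follows.
\end{proof}

\noindent{\bf Proof of Lemma \ref{circ}.}
The letters of the ridges can be chosen in boundedly many ways, so we fix them and count the indices.

A circuit which uses only two letters consists, by (\ref{rank}), of three ridges whose index pairs are collinear points of $\Z^2$. Choose the first point, then a primitive direction, then two multiples of it. There are $O(j)$ directions of norm $j$, so the number of such circuits is $O(n^2\sum_{j\le2n}j(n/j)^2)=O(n^4\log n)$, as claimed.

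We treat the mixed circuits by induction on $s$, using both assertions for smaller values of $s$. Let $C$ be a mixed circuit using $d'$ letters, and let $\sum\lambda_ef_e=0$ be its relation. No $\lambda_e$ vanishes. By (\ref{rank}) we have $2s<4d'$, so some letter $i$ occurs in only $g\le3$ ridges of $C$. Write their forms as
$$T_{j_\nu}(k_\nu)-T_i(l_\nu),\qquad 1\le\nu\le g,$$
and let $C'$ be the set of the other $s-g$ ridges. The coefficients of $a_i$ and $b_i$ in the relation give
$$\sum_\nu\lambda_\nu=0,\qquad\sum_\nu\lambda_\nu l_\nu=0 .$$
Hence $g\ge2$. Moreover either all the $l_\nu$ are equal, or $g=3$ and they are all distinct.

\smallskip
{\em Case 1: the $l_\nu$ are equal.}
A line which meets $C$ meets these $g$ distinct ridges at the same moment, so the letters $j_\nu$ are distinct. Replace these ridges by the $g-1$ ridges $T_{j_\nu}(k_\nu)-T_{j_g}(k_g)$, $\nu<g$. Together with $C'$ they form an aligned list of $s-1$ ridges, which is dependent because $\sum\lambda_\nu=0$. This list has a repeated entry or contains a circuit. By induction there are $O(n^{2(s-1)-2}\log n)$ such lists. The list and the index $l_1$ determine $C$, so this case gives $O(n^{2s-3}\log n)$ circuits.

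\smallskip
{\em Case 2: $g=3$ and the $l_\nu$ are distinct.}
The letters $j_\nu$ are not all equal, for otherwise these three ridges would be dependent and would make up all of $C$. We may assume that $j_1\ne j_2$. The vector $(\lambda_1,\lambda_2,\lambda_3)$ is proportional to
$$c:=(l_2-l_3,\ l_3-l_1,\ l_1-l_2).$$
The relation of $C$ therefore shows that
\begin{equation}\label{rel}
\sum_\nu c_\nu T_{j_\nu}(k_\nu)=0\quad\text{at every common zero of $C'$.}
\end{equation}

Put $R:=n^{1/3}$. Call $C'$ {\em good} if it has a zero in $Z$ at which $b_{j_1}/b_{j_2}$ has height at least $R$. Given $C'$, fix a zero in $Z$, of this kind if possible, and apply Lemma \ref{triple} to (\ref{rel}). The vector $c$ and the index $l_1$ determine all the $l_\nu$. Thus a good $C'$ extends to a circuit in $O(n^{4+\e}/R)$ ways. Using the lemma with $1$ in place of $R$, any other $C'$ extends in $O(n^{4+\e})$ ways. There are $O(n^{2s-6})$ sets $C'$, so the good ones contribute $O(n^{2s-7/3+\e})$.

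It remains to count the sets $C'$ which are not good. The zeros of $C'$ in $Z$ form a convex set. If $b_{j_1}/b_{j_2}$ is not constant on it, it takes an irrational value and $C'$ is good. So we may assume that it has a constant value $\theta$, of height less than $R$. There are at most $R^2$ such values; fix one.

Then the form $b_{j_1}-\theta b_{j_2}$ lies in the span of the independent set $C'$. Consider the matrix whose rows are this form and the forms of $C'$. All its maximal minors vanish, and they are polynomials of bounded degree in the $2s-6$ indices of $C'$. They are not all identically zero. Indeed, take one such $C'$ and double all the indices attached to the letter $j_1$. The new set is independent and has a zero in $Z$ with $b_{j_1}/b_{j_2}=\theta/2$, so the new matrix has full rank.

A nonzero polynomial of bounded degree in $2s-6$ variables has $O(n^{2s-7})$ integer zeros in $[-n,n]^{2s-6}$. Hence the sets which are not good contribute $O(R^2n^{2s-7}n^{4+\e})=O(n^{2s-7/3+\e})$.
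\hfill\qed

\medskip
An {\em incident pair} $(B,e)$ consists of a frame $B$ and a ridge $e\notin B$ met by the line of $B$. The set $B\cup\{e\}$ contains exactly one circuit, and we call the pair mixed if this circuit is mixed. A frame or a pair has {\em size at most $n$} if some translate of it has all its indices in $[-n,n]$.

\begin{corollary}\label{cor}
Up to translation, the numbers of frames, of incident pairs and of mixed incident pairs of size at most $n$ are respectively
$$O(n^{3d-4}),\qquad O(n^{3d-4}\log n),\qquad O(n^{3d-13/3+\e}).$$
\end{corollary}

\begin{proof}
A frame uses every letter, so $\Z^d$ acts freely and each class has at least $n^d$ members with indices in $[-2n,2n]$. In this range there are $O(n^{4d-4})$ frames. A circuit of $s$ ridges can be completed to an incident pair in $O(n^{2(2d-1-s)})$ ways. Apply Lemma \ref{circ} and divide by $n^d$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

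Let $m=(m_1,\dots,m_d)$ be a vector of nonnegative integers with sum $n$. There are $O(n^{d-1})$ such vectors. Consider the open convex polyhedron
$$\Omega_m:=\big\{z:\ T_i(0)<0<T_i(1),\ \ T_i(m_i)<1<T_i(m_i+1)\ \text{ for all } i\big\}\subset Z .$$
For $z\in\Omega_m$, the walls crossed between the times $0$ and $1$ are the walls $x_i=k$ with $1\le k\le m_i$. Let $E(m)$ be the set of ridges formed by two of these walls whose form vanishes somewhere on $\Omega_m$.

A word in which each letter $i$ occurs $m_i$ times is an ordering of these walls, and it determines the signs of the forms of $E(m)$. Conversely these signs determine the ordering. After an integer translation and a change of time, any segment which reads such a word is given by a point of $\Omega_m$. Hence the words of $\L(n)$ with letter counts $m$ correspond bijectively to the cells into which $E(m)$ cuts $\Omega_m$. By Lemma \ref{euler},
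\begin{equation}\label{sum}
p(n)=\sum_m\ \sum_{X\cap\,\Omega_m\ne\emptyset}w\big(E(m)_X\big).
\end{equation}

We claim that $\#E(m)=O(n)$. For $z\in\Omega_m$ the coordinates of the moving point satisfy $0<x_i(t)-m_it<1$ at $t=0$ and at $t=1$, and thus in between. Suppose that the line meets $\{x_i=k,\ x_j=l\}$ during this time and that $m_i\ge m_j$. Then $|l-km_j/m_i|<1$. So each $k$ allows at most two values of $l$, which proves the claim.

By (\ref{rank}) the flats in (\ref{sum}) have codimension at most $2d-2$. A basis of $E(m)_X$ determines $X$. Lemma \ref{euler}(a) thus shows that each $\Omega_m$ has $O(n^{2d-2})$ cells. It also shows that the flats of codimension less than $2d-2$ contribute $O(n^{d-1}n^{2d-3})=O(n^{3d-4})$ to (\ref{sum}).

Call $(m,B)$ a {\em placed frame} if $B\subset E(m)$ is a frame whose common kernel meets $\Omega_m$. Let $M(n)$ be the number of placed frames with $B$ primitive. We shall compare $M(n)$ with each side of the formula in Theorem \ref{t1}.

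\begin{lemma}\label{place}
A translation class of frames contains at most $n$ placed frames. Moreover
$$M(n)=\sum_{j=0}^{n-1}N(j)+O(n^{3d-4}\log n).$$
\end{lemma}

\begin{proof}
Fix a frame $B$. List the walls in the order in which its line crosses them, breaking ties arbitrarily. A {\em window} is a block of $n$ consecutive walls which does not separate two simultaneous crossings at either of its ends.

Suppose that a window contains the walls of all the ridges of $B$. Its walls with letter $i$ are of the form $x_i=h_i+1,\dots,h_i+m_i$ with $m_i\ge1$, and $(m,B-h)$ is a placed frame. Each placed frame in the class of $B$ arises in this way from exactly one window. At most $n$ blocks contain a given wall, which proves the first assertion.

Let $J$ be the number of crossings from the first ridge of $B$ to the last, both ends included. Counting one coordinate at a time gives $\big|J-|B|\big|\le d$. The number of blocks of $n$ consecutive walls which contain these crossings is
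$$(n-J+1)_+=\#\{0\le j<n:\ |B|\le j\}+O(1),$$
and both counts vanish if $|B|>n+d$. A frame with $|B|\le n+d$ has size $O(n)$, so by Corollary \ref{cor} these errors add up to $O(n^{3d-4})$.

If one of these blocks is not a window, two adjacent simultaneous crossings at one of its ends define a ridge $e\notin B$. Then $(B,e)$ is an incident pair of size $O(n)$, and it accounts for at most two blocks. By Corollary \ref{cor} we lose $O(n^{3d-4}\log n)$ blocks altogether. Summing over the rigid diagonals proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.}
Let $X$ be a flat of codimension $2d-2$ which meets $\Omega_m$, and put $E:=E(m)_X$. The points of $X\cap\Omega_m$ all give the same line, and $E$ is the set of ridges which this line meets between the times $0$ and $1$. The bases of $E$ are the frames $B$ such that $(m,B)$ is placed and has kernel $X$. Let $E_{ij}$ be the set of ridges of $E$ with letters $i,j$. We say that $X$ is {\em regular} if $\rk E=\sum_{i<j}\rk E_{ij}$.

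Suppose that $X$ is regular. By (\ref{rank}) and Lemma \ref{euler}(b),(c),
$$w(E)=\prod_{i<j}\max(1,\#E_{ij}-1).$$
A basis of $E$ is a union of bases of the sets $E_{ij}$. It is primitive exactly when it takes two consecutive ridges from each $E_{ij}$ having at least two elements. Thus $w(E)$ equals the number of primitive frames in $E$.

Suppose that $X$ is not regular. Both $w(E)$ and the number of primitive frames in $E$ lie between $0$ and $\beta(E)$. We claim that each basis $B$ of $E$ belongs to a mixed pair $(B,e)$ with $e\in E$. Otherwise each $E_{ij}$ would be spanned by $B\cap E_{ij}$, and $X$ would be regular. Such a pair has size at most $n$. By Corollary \ref{cor} and the first part of Lemma \ref{place}, the sum of $\beta(E)$ over all $m$ and all irregular flats is $O(n\cdot n^{3d-13/3+\e})$.

It now follows from (\ref{sum}) that $p(n)=M(n)+O(n^{3d-10/3+\e})$. The second part of Lemma \ref{place} completes the proof.
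\hfill\qed

\section{Proof of Theorem \ref{t2}}

We shall show that
\begin{equation}\label{N}
N(r)=(3d-3)\,c_d\,r^{3d-4}+O(r^{3d-5}\log r),\qquad r\ge2 .
\end{equation}
The asymptotic formula for $p(n)$ then follows from Theorem \ref{t1}.

The {\em graph} of a frame has the letters as vertices and one edge for each ridge. Suppose that the line $u+t\omega$, with all $\omega_i>0$, meets the ridge $e$ at time $t_e$. The indices of this ridge are
\begin{equation}\label{kl}
k_e=u_{i_e}+t_e\omega_{i_e},\qquad l_e=u_{j_e}+t_e\omega_{j_e}.
\end{equation}
In the variables $X_i=a_i+u_ib_i$ and $Y_i=\omega_ib_i$, the forms $f_e$ become the forms (\ref{forms}). Hence the ridges are independent if and only if $D_G(t)\ne0$, where $G$ is their graph.

Expand $D_G$ along the columns of the variables $Y_i$. A maximal minor of the reduced incidence matrix is $\pm1$ for a spanning tree and $0$ otherwise. Thus $D_G=\sum_T\pm\prod_{e\in T}t_e$, the sum being over the spanning trees $T$ whose complement is also a spanning tree. So $D_G$ is a nonzero polynomial exactly when $G\in\G_d$. In particular the graph of every frame lies in $\G_d$, and $c_d>0$.

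We fix $G\in\G_d$, write $\delta=\delta(G)$, and count the rigid diagonals with graph $G$.

\subsection{The lattice points}

We now allow real indices $v=(k_e,l_e)_e\in\R^{4d-4}$. Let $U(r)$ be the set of $v$ which define a frame, with real indices, of length $|v|\le r$. This set is semialgebraic and invariant under the translations by $\R^d$, and $U(r)=rU(1)$.

For each letter choose one of the indices attached to it. Let $\Pi$ be the subspace, of dimension $3d-4$, on which the chosen indices vanish, and let $V_G$ be the volume of $U(1)\cap\Pi$ in $\Pi$. The two edges of a double edge can be exchanged. Therefore each translation class of integer frames with graph $G$ and length at most $r$ corresponds to $2^\delta$ integer points of $U(r)\cap\Pi$.

Primitivity concerns the $\delta$ nonzero vectors $(k_e-k_{e'},\,l_e-l_{e'})$ coming from the double edges. For a given letter, these differences involve disjoint pairs of the indices attached to it. Extend these pairs to a spanning tree on this set of indices. The differences along the edges of these $d$ trees form a unimodular system of coordinates on $\Pi$. In these coordinates $U(r)\cap\Pi$ lies in $[-r,r]^{3d-4}$, and primitivity says that $\delta$ disjoint pairs of coordinates are coprime.

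We use the following simple case of Davenport's principle \cite{D}. Let a measurable set lie in a box with sides $L_\nu\ge1$, and let it meet each line parallel to an axis in a bounded number of intervals. Then the number of its integer points differs from its volume by $O(\prod L_\nu/\min L_\nu)$. To see this, replace the sum by an integral in one coordinate at a time. The hypothesis holds uniformly for the linear images of a fixed semialgebraic set.

Let $1\le g_1,\dots,g_\delta\le r$ be integers. It follows that the number of integer points of $U(r)\cap\Pi$ whose $\nu$th pair is divisible by $g_\nu$ for every $\nu$ is
$$\frac{V_G\,r^{3d-4}+O\big(r^{3d-5}(1+g_1+\dots+g_\delta)\big)}{g_1^2\cdots g_\delta^2}.$$
We multiply by $\mu(g_1)\cdots\mu(g_\delta)$, where $\mu$ is the M\"obius function, and sum. Since $\sum_{g\le r}\mu(g)/g^2=6/\pi^2+O(1/r)$, the number of rigid diagonals with graph $G$ and length at most $r$ is
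\begin{equation}\label{NG}
\Big(\frac3{\pi^2}\Big)^{\delta}V_G\,r^{3d-4}+O(r^{3d-5}\log r).
\end{equation}

\subsection{The volume}

Let $W$ be the set of pairs $(v,\sigma)\in U(1)\times\R$ such that the line of $v$ meets all its ridges within the slab $\sigma\le x_1+\dots+x_d\le\sigma+1$. Given $v$, the number $\sigma$ runs over an interval of length $1-|v|$. The group $\Z^d$ acts on $W$ by translations, and
\begin{equation}\label{W}
\operatorname{vol}(W/\Z^d)=\int_{U(1)\cap\Pi}(1-|v|)\,dv=V_G\int_0^1r^{3d-4}\,dr=\frac{V_G}{3d-3}.
\end{equation}

Parametrize the part of the line inside the slab as $u+t\omega$, $0\le t\le1$. Then $\sigma=\sum u_i$, and $\omega$ lies in the simplex $\Delta:=\{\omega_i>0,\ \sum\omega_i=1\}$. By (\ref{kl}), the set $W/\Z^d$ is parametrized bijectively by
$$u\in[0,1)^d,\qquad\omega\in\Delta,\qquad (t_e)\in[0,1]^{2d-2}\ \text{ with } D_G(t)\ne0 .$$

To find the Jacobian put $\xi_i:=du_i/\omega_i$ and $\eta_i:=d\omega_i/\omega_i$. For an edge $e$ joining $i$ to $j$,
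$$dk_e\wedge dl_e=\omega_i\omega_j\,(dt_e+\xi_i+t_e\eta_i)\wedge\big((\xi_j-\xi_i)+t_e(\eta_j-\eta_i)\big).$$
The product over $e$ of the last factors is
$$\pm D_G(t)\bigwedge_{i<d}(\xi_i-\xi_d)\wedge\bigwedge_{i<d}(\eta_i-\eta_d).$$
Using $d\sigma=\sum\omega_i\xi_i$ and $\sum\omega_i=1$ we find
$$d\sigma\wedge\bigwedge_{i<d}(\xi_i-\xi_d)=\pm\frac{du_1\cdots du_d}{\omega_1\cdots\omega_d},\qquad
\bigwedge_{i<d}(\eta_i-\eta_d)=\pm\frac{d\omega_1\cdots d\omega_{d-1}}{\omega_1\cdots\omega_d}.$$
These factors already contain all the differentials of $u$ and $\omega$, so each remaining factor contributes only $dt_e$. The absolute value of the Jacobian is therefore
$$|D_G(t)|\prod_i\omega_i^{\deg i-2}.$$

Since $\sum_i(\deg i-1)=3d-4$, Dirichlet's integral gives
$$\int_\Delta\prod_i\omega_i^{\deg i-2}\,d\omega_1\cdots d\omega_{d-1}=\frac{\prod_i(\deg i-2)!}{(3d-5)!}.$$
Comparing with (\ref{W}) we obtain
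$$V_G=(3d-3)\,\frac{\prod_i(\deg i-2)!}{(3d-5)!}\int_{[0,1]^{2d-2}}|D_G(t)|\,dt .$$
Summing (\ref{NG}) over $G\in\G_d$ proves (\ref{N}).

\subsection{The coding with $2d$ letters}

Two parallel faces are hit alternately, and the reflection in the hyperplane midway between them exchanges them while preserving the other faces. So a word of $\L(n)$ which uses every letter corresponds to exactly $2^d$ words of the finer coding, and any other word corresponds to fewer. There are $O(n^{d-2})$ vectors $m$ with a zero entry, and by Section \ref{s4} each of them gives $O(n^{2d-2})$ words. The complexity of the finer coding is thus $2^dp(n)+O(n^{3d-4})$.

\subsection{The square}

The only graph is a double edge, and $D_G=\pm(t_1-t_2)$. The mean value of $|t_1-t_2|$ is $1/3$. Hence
$$c_2=\frac3{\pi^2}\cdot\frac13=\frac1{\pi^2}.$$

\subsection{The cube}

There are six graphs. Three of them consist of two double edges and have degrees $2,2,4$. The other three are triangles with one side doubled and have degrees $2,3,3$.

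In each case let the edges $1$ and $2$ form a double edge. A spanning tree whose complement is a spanning tree takes one of the edges $1,2$ and one of the edges $3,4$. Moreover $D_G$ vanishes when $t_1=t_2$. It also vanishes when $t_3=t_4$, since then either the edges $3,4$ give the same form, or the difference of their forms, suitably signed, lies in the span of the forms of the edges $1,2$ whenever $t_1\ne t_2$. So $D_G=\pm(t_1-t_2)(t_3-t_4)$, and the integral of $|D_G|$ is $1/9$. Therefore
$$c_3=\frac1{4!}\left(3\cdot\Big(\frac3{\pi^2}\Big)^2\cdot2!\cdot\frac19+3\cdot\frac3{\pi^2}\cdot\frac19\right)=\frac{\pi^2+6}{24\pi^4}.$$
This completes the proof of Theorem \ref{t2}.
\hfill\qed

\end{document}
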